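\documentclass[prl,letterpaper,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{{\rm e}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Chaos created by polyhomeostatic adaption in networks of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polyhomeostatic neurons adapt gain and threshold in order to approach a target distribution of firing rates. Chaos has been seen in simulations of large random networks of such neurons, which can be chaotic without adaption. We prove that the adaption itself creates chaos, and that one neuron suffices. For low target rates, every network with a large, uniform net excitation has positive topological entropy for all sufficiently small adaption rates. This includes symmetric Hopfield networks, which are regular for every fixed choice of gains and thresholds. The activity is intermittent, and tiny changes of the initial gain encode arbitrary symbol sequences in the intervals between spikes.
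\end{abstract}
\maketitle

{\it Introduction.}--
Slow feedback keeps the activity of neurons within a useful range~\cite{turrigiano}. Its target need not be a single number. A neuron may adjust its excitability so that its firing rates approach a distribution of maximal entropy~\cite{stemmler,triesch}. Markovi\'c and Gros named this type of control polyhomeostasis and studied its effect on recurrent networks~\cite{mg10}. They showed that it removes the fixpoints and found intermittent bursting and chaos in simulations of 500 randomly coupled neurons. A single self-coupled neuron, and networks dominated by excitation, were found to oscillate regularly~\cite{mg10,mg12}. Simulations of symmetric networks in continuous time showed periodic or intermittent latching between stored patterns~\cite{lg}. Chaos has also been observed for homeostatic synaptic plasticity~\cite{nicola}.

We know of no proof that a finite polyhomeostatic network is chaotic. The simulations also leave open whether adaption can generate chaos, or only tunes a network into a chaotic regime it already has. Random asymmetric networks are chaotic at large fixed gains~\cite{scs,mss}, and so are suitable pairs of an excitatory and an inhibitory neuron~\cite{wang}.

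Here we prove that arbitrarily slow adaption generates chaos, in the sense of positive topological entropy, for every network size $N\ge1$. The networks concerned include those whose frozen dynamics cannot be chaotic. The mechanism is a phase-dependent kick amplified by shear, an idea familiar from forced oscillators~\cite{shear}. In our case the kick is generated internally, by the way the discrete time steps sample the end of a spike.

{\it Adaption rules.}--
The model of Ref.~\cite{mg10} is
\begin{equation}
\begin{aligned}
y_i(t+1)&=g(z_i),\qquad z_i=a_ix_i+b_i,\\
a_i(t+1)&=a_i+\epsilon_a(1/a_i+x_i\Delta_i),\\
b_i(t+1)&=b_i+\epsilon_b\Delta_i ,
\end{aligned}\label{model}
\end{equation}
with $g(z)=1/(1+\ee^{-z})$ and $x_i=\sum_jw_{ij}y_j$. The right sides are taken at time $t$, except that $\Delta_i=\Delta(y_i(t+1))$, where
\[
\Delta(y)=1-2y-\lambda y(1-y).
\]
The target distribution $\propto\ee^{-\lambda y}$ has the mean $\mu=1/\lambda-1/(\ee^\lambda-1)$. Low firing rates correspond to large $\lambda$.

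These rules exclude more than fixpoints. For one neuron and any constant $\bar z$, put $E=a^2/2\epsilon_a+(b-\bar z)^2/2\epsilon_b$. Expanding the squares gives
\[
E(t+1)-E(t)\ \ge\ 1+(z-\bar z)\,\Delta(g(z)).
\]
On a bounded orbit, average over $n$ steps, with $\bar z$ the mean of $z$ over these steps. The left side is $O(1/n)$, and we may subtract the constant $\Delta(g(\bar z))$ from $\Delta$. The slope of $\Delta(g(z))$ is at most $1/2+|\lambda|/(6\sqrt3)$ in modulus. The temporal variance of every neuron therefore obeys
\begin{equation}
\liminf_{n\to\infty}{\rm Var}_n(z_i)\ \ge\ \frac{6\sqrt3}{3\sqrt3+|\lambda|},\label{var}
\end{equation}
for all couplings and all $\epsilon_a,\epsilon_b>0$. Bounded attractors of small amplitude do not exist.

{\it The one-site problem.}--
We start with the smallest network, $x=wy$ with $w>0$. Writing $a$ for $wa$, and $p=(a,b)$, we obtain
\begin{equation}
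\begin{gathered}
y_{t+1}=f(y_t,p_t),\qquad p_{t+1}=p_t+\ve\,G(y_t,p_t),\\
f=g(ay+b),\quad G=\big(1/a+y\Delta(f),\ \nu\Delta(f)\big),
\end{gathered}\label{one}
\end{equation}
where $\ve=\epsilon_aw^2$ and $\nu=\epsilon_b/(\epsilon_aw^2)$. For frozen $p$ the map $f$ is monotone, and every orbit converges. Let $L=\log\lambda$, $q=\lambda\ee^b$, $K=\lfloor\lambda L/5\rfloor$, and let
\[
U=\{0\le y\le1,\ \ 1\le a\le3,\ \ 1/3\le q\le2/3\}
\]
be a region of initial conditions with subcritical gain.

{\bf Theorem.} {\it For every sufficiently large $\lambda$ there is a $\nu_0>0$, and for every $0<\nu\le\nu_0$ an $\ve_0>0$, such that the following holds for all $0<\ve\le\ve_0$.

(i) Orbits starting in $U$ stay in a compact set with $a\ge1/2$. They alternate between laminar phases, lasting of order $\lambda^2/\ve$ steps, and spikes with $y\ge1/2$, lasting $O(\lambda/\ve)$ steps.

(ii) Let $m_n$ be the last step of the $n$th spike, and let $r_1,r_2,\dots$ be any integers. Every segment in $U$ of length $\lambda^2\ve$ parallel to the $a$ axis contains an initial condition with $m_{n+1}-m_n\equiv r_n\pmod K$ for all $n\ge1$.

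(iii) The topological entropy on the compact forward invariant set generated by $U$ is at least $\frac23\,\ve\lambda^{-2}\log\lambda$.}

The next three sections give the proof. Unless stated otherwise, $O(\cdot)$ and $o(\cdot)$ refer to $\lambda\to\infty$, uniformly for $q$ near $[1/3,2/3]$. We choose $\nu$ after $\lambda$, and $\ve$ last.

{\it Attractor relics.}--
The frozen fixpoints lie on the curve $ay=\log[y/(1-y)]-b$. For $b<-2$ it has two stable branches $y=Y^\pm(p)$. They end in nondegenerate folds, where $ay(1-y)=1$. The lower branch ends at $a_\uparrow\sim\lambda/(\ee q)$, with $y\sim\ee q/\lambda$. The upper branch ends at $a_\downarrow=L+O(\log L)$, with $1-y\sim1/L$.

On either branch, the reduced flow in the slow time $\ve t$ is
\[
\dot a=\Gamma\equiv1/a+y\Delta(y),\qquad \dot b=\nu\Delta(y).
\]
We will see that it reaches the fold with $\Gamma\ne0$. Let $T^\pm(p)$ be the slow time this takes, and $I^\pm(p)$ the value of $b$ on arrival. With $y$ as independent variable the flow is smooth up to the fold. Hence $T^\pm$ and $I^\pm$ are smooth in $(p,\nu)$ for $p$ off the fold. At fixed $\lambda$, and including first derivatives in $p$,
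\[
I^\pm=b+\nu D^\pm+O(\nu^2),\qquad D^\pm=\int\Delta\,da/\Gamma .
\]
It thus suffices to evaluate $T^\pm$ and $D^\pm$ at $\nu=0$.

On the upper branch $\Delta\le-1+o(1)$, so $\Gamma\le-1/2$ and $|\Delta/\Gamma|\le2$. The $y$ derivatives of $1/\Gamma$ and $\Delta/\Gamma$ are $O(\lambda)$. Moreover $\partial_bY^+=\partial_aY^+/Y^+$ has a bounded integral over $a$, and $da_\downarrow/db=O(1)$. For $a\le a_\uparrow$ this gives
\begin{equation}
\begin{gathered}
\partial_aT^+,\ \partial_aD^+=O(1),\\
T^+,\ D^+,\ \partial_bT^+,\ \partial_bD^+=O(\lambda).
\end{gathered}\label{up}
\end{equation}

On the lower branch we use $s=ay$, which ends at $1+O(1/\lambda)$. Put $u=q\ee^s$ and $R=1+s-su$. Then $y=u/(\lambda+u)$ and $\Delta=1-u+O(1/\lambda)$, so that $a\Gamma=R+O(1/\lambda)$. This is positive, since $u\le2\ee/3<2$. Inserting $da=[1-s(1-y)]ds/y$ we find, for $1\le a\le2L$,
\begin{equation}
\begin{gathered}
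T^-=\lambda^2\tau+O(\lambda),\qquad D^-=\lambda^2\delta+O(\lambda),\\
\tau=\!\int_0^1\!\frac{s(1-s)}{u^2R}ds,\quad
\delta=\!\int_0^1\!\frac{s(1-s)(1-u)}{u^2R}ds .
\end{gathered}\label{low}
\end{equation}
The same holds for the derivatives $\partial_b=q\partial_q$. In the same range of $a$,
\begin{equation}
\partial_aT^-=-a[1+o(1)],\qquad \partial_aD^-=\Delta_0\,\partial_aT^-,\label{lowa}
\end{equation}
where $\Delta_0=\Delta(Y^-)=1-q+o(1)$.

We need three facts about these integrals. First, $R\ge1-s$ gives $\tau\le9\int_0^1s\ee^{-2s}ds<1.4$.

Second, $\delta(1/3)>0$, because then $u<1$. Since $(1-u)/R\le1-u$, we also have
\[
q^2\delta\le\tfrac12\ee^{-2}-q(3/\ee-1),
\]
which at $q=2/3$ equals $0.0676\ldots-0.0690\ldots<0$. One cycle of the reduced flow changes $b$ by $\nu[\lambda^2\delta+O(\lambda)]$. For small $\nu$ it therefore maps the interval $1/3\le q\le2/3$ into its interior.

Third, differentiation under the integral gives
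\begin{equation}
c(q)\equiv(1-q)\partial_b\tau-\partial_b\delta=\int_0^1\frac{s(1-s)Q}{uR^2}ds>0,\label{c}
\end{equation}
with $Q=(1+s)(2\ee^{-s}-1)+sq(2\ee^s-3)$. Indeed, $Q\ge(1-s)/3$ for $\ee^s\le3/2$. For $3/2\le\ee^s\le2$ both terms are nonnegative and not both zero. For $\ee^s\ge2$ we have $1+s\le5s/2$, and so
\[
Q/s\ge\tfrac23\ee^s+5\ee^{-s}-\tfrac72\ge2\sqrt{10/3}-\tfrac72>0 .
\]

{\it Sampled jumps.}--
Passage through folds of fast-slow maps is treated in Ref.~\cite{jk}, and the role of a residual phase near a saddle-node is classical~\cite{npt}. We need to resolve single time steps, and derive the required estimate directly. In this section $\lambda$ and $\nu$ are fixed, constants may depend on them, and $\simeq$ denotes equality up to errors vanishing as $\ve\to0$.

Let $(y_f,p_f)$ be a fold and $G_f=G(y_f,p_f)$. The line of folds has the tangent $\hat e=(-1/y_f,1)$, with $f_p\cdot\hat e=0$. The frozen map $f(\cdot,p_f)$ has one further fixpoint, on the opposite branch, and moves all points in between monotonically towards it. For $0\le\phi\le1$, exactly one such frozen orbit $y_n(\phi)$, $n\in\mathbb Z$, has a linear interpolation that passes $1/2$ at time $\phi$. We define the kick
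\begin{equation}
S(\tilde\phi,\phi)=\sum_{n\in\mathbb Z}\big[G(y_n(\tilde\phi),p_f)-G(y_n(\phi),p_f)\big].\label{kick}
\end{equation}
The two orbits interlace, so each component of $S$ is bounded by the total variation in $y$ of that component of $G$.

{\bf Lemma.} {\it As $\ve\to0$, orbits follow the reduced flow to the fold and jump at $p\simeq p_f$ to the opposite branch. Take two orbits starting near the same branch, away from its fold, with $\tilde y\simeq y$ and bounded displacement $\pi=(\tilde p-p)/\ve$. Let their interpolations pass $1/2$ at the times $m+\phi$ and $\tilde m+\tilde\phi$, with integers $m,\tilde m$ and $0\le\phi,\tilde\phi<1$. Then
\begin{equation}
\tilde m-m=\nabla T\cdot\pi+\vartheta,\qquad|\vartheta|\le2 .\label{time}
\end{equation}
Compared $\lceil\ve^{-1/2}\rceil$ steps after $m$ and $\tilde m$ respectively, the orbits again obey $\tilde y\simeq y$, and have the displacement
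\begin{equation}
\pi'\simeq(\nabla I\cdot\pi)\,\hat e+\vartheta\,G_f+S(\tilde\phi,\phi).\label{jump}
\end{equation}
The errors are uniform on compact sets of data.}

To prove this, put $d_t=\tilde y_t-y_t$, $v_t=y_{t+1}-y_t$ and $G_t=G(y_t,p_t)$. Then
\begin{equation}
\begin{aligned}
d_{t+1}&=A_td_t+\ve B_t\cdot\pi_t,\\
v_{t+1}&=A'_tv_t+\ve B'_t\cdot G_t,\\
\pi_{t+1}&=\pi_t+\tilde G_t-G_t .
\end{aligned}\label{diff}
\end{equation}
Here $(A_t,B_t)$ and $(A'_t,B'_t)$ are the averages of $(f_y,f_p)$ over the segments joining $(y_t,p_t)$ to $(\tilde y_t,\tilde p_t)$ and to $(y_{t+1},p_{t+1})$, respectively.

(1) Near a compact piece of the branch off the fold, $0<f_y\le\sigma<1$. Thus $y_t$ approaches $Y(p_t)$ geometrically, up to $O(\ve)$, and $p_t$ is an Euler approximation of the reduced flow. Likewise $|d_t|\le\sigma^t|d_0|+C\ve\max_{j<t}|\pi_j|$, so $\pi_t$ stays bounded by Gronwall's inequality. After a transient of $O(\log(1/\ve))$ steps,
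\[
d_t/\ve\simeq\nabla Y\cdot\pi_t,\qquad v_t/\ve\simeq\nabla Y\cdot G_t,
\]
with $\nabla Y=f_p/(1-f_y)$. Hence $\pi_t$ follows the linearized reduced flow, the transient contributing $O(|d_0|)$ and a vanishing error.

The coefficients of the linearized flow diverge at the fold only like $T^{-1/2}$, which is integrable. Its solution therefore has a limit $\pi_f$ there. Since it conserves $\nabla T\cdot\pi$ and $\nabla I\cdot\pi$,
\[
\pi_f=(\nabla I\cdot\pi)\,\hat e+\theta G_f,\qquad\theta=-\nabla T\cdot\pi .
\]

(2) We treat the lower fold; for the upper one reverse the sign of $y$. Fix a small $\eta$ and consider the window $|y_t-y_f|\le\eta$. For small $\ve$, step (1) gives on entry $v_t>0$, $p_t=p_f+O(\eta^2)$, $\pi_t=\pi_f+O(\eta)$, and
\[
\rho_t\equiv d_t/v_t=\theta+O(\eta).
\]
Near the fold $B'_t\cdot G_t\ge\gamma$ for a constant $\gamma>0$. By Eq.~(\ref{diff}), $v_t\ge\gamma\ve$ in the window. The passage thus takes $O(\eta/\ve)$ steps, during which $p_t=p_f+O(\eta)$ and $\sum v_t=O(\eta)$.

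In fact $p\simeq p_f$ at the exit. By (1), $p_t$ comes within any fixed $\eta'>0$ of $p_f$ before the exit. Since $f(y,p_f)\ge y$ in the window, a further $O(\eta'/\ve)$ steps make $f(y,p_t)-y\ge\eta'$ throughout it. The exit then follows within a number of steps bounded independently of $\ve$.

Suppose that $\rho$ and $\pi$ have stayed within unit distance of $\theta$ and $\pi_f$ up to time $t$. Then $d_t$ and $\ve$ are $O(v_t)$, so that $\pi_{t+1}-\pi_t=O(v_t)$ and $A_t/A'_t=1+O(v_t)$. Summation gives $\pi_{t+1}=\pi_f+O(\eta)$. By Eq.~(\ref{diff}), $\rho_{t+1}$ is a mean, with positive weights, of $\rho_tA_t/A'_t$ and of
\[
(B_t\cdot\pi_t)/(B'_t\cdot G_t)=\theta+O(\eta).
\]
Therefore $|\rho_{t+1}-\theta|\le\max(|\rho_t-\theta|+Cv_t,\,C\eta)$, and summation gives $\rho_{t+1}=\theta+O(\eta)$. For small $\eta$ this closes the induction, and both estimates hold up to the exit.

(3) At the exit $v_t$ is of order $\eta^2$, and neighboring increments agree up to factors $1+O(\eta)$. Let $j,j'$ be the integers with $\theta-j$ and $j'-\theta$ in $[\frac12,\frac32)$. Then $y_{t+j}<\tilde y_t<y_{t+j'}$, with margins of order $\eta^2$. A bounded number of steps, which follow the frozen map as $\ve\to0$, takes both orbits to within $\eta$ of the opposite branch. This map preserves order, so $-j'\le\tilde m-m\le-j$. This proves Eq.~(\ref{time}).

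Shifting the second orbit by $\tilde m-m$ steps changes the displacement at the exit into $\pi_f+(\tilde m-m)G_f+O(\eta)$. The steps of the jump add the corresponding terms of Eq.~(\ref{kick}). The remaining terms total $O(\eta)$, by interlacing. By (1), so does the change of $\pi$ during the subsequent relaxation. Letting $\ve\to0$ and then $\eta\to0$ yields Eq.~(\ref{jump}) and proves the lemma.

For $a\le3$ the frozen map contracts all of $[0,1]$, so step (1) also covers initial conditions in $U$. The lemma, Eqs.~(\ref{up}) and (\ref{low}), and the signs of $\delta$ now give part (i). Each cycle takes fewer than $\frac32\lambda^2/\ve$ steps.

{\it Self-organized chaos.}--
Let $m_n+\phi_n$ be the interpolated time at which the $n$th spike ends. It depends continuously on the initial condition, because after the first step $y$ passes $1/2$ only in the jumps, once in each and with nonzero increments. Let $\beta_n=I^+(p)$, taken at the first step of that spike with $a\le\lambda/4$. For two orbits put
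\begin{gather*}
\xi_n=(\tilde\beta_n-\beta_n)/\ve,\\
\kappa_n=(\tilde m_{n+1}-\tilde m_n)-(m_{n+1}-m_n).
\end{gather*}
Assume $|\xi_n|\le1$. The displacement at the steps defining $\beta_n$ and $\tilde\beta_n$ is then bounded, with $\nabla I^+\cdot\pi\simeq\xi_n$, and we can follow it through one cycle. Terms of higher order in $\nu$, and those vanishing with $\ve$, are absorbed into the errors displayed.

At both folds the variation bound gives $S_a=O(\lambda)$ and $S_b=O(\nu\lambda)$. At the upper fold $\Delta=O(\lambda/L)$, so Eq.~(\ref{jump}) becomes
\[
\pi'_a=S_a+O(\lambda/L),\qquad\pi'_b=\xi_n+O(\nu\lambda).
\]
By Eq.~(\ref{lowa}), the change of the gain prolongs the laminar phase by
\begin{equation}
X\equiv\partial_aT^-\pi'_a=-[1+o(1)]\,L\,S_a(\tilde\phi_n,\phi_n)+O(\lambda).\label{X}
\end{equation}
The two laminar phases differ by $X+\xi_n\partial_bT^-+O(1)$ steps, and
\[
\nabla I^-\!\cdot\pi'=\xi_n+\nu[\Delta_0X+\xi_n\partial_bD^-+O(\lambda)].
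\]
After the upward jump, Eq.~(\ref{jump}) gives a displacement $(O(\lambda),\,\nabla I^-\!\cdot\pi'+O(\nu\lambda))$. By Eq.~(\ref{up}), the next spike then adds $O(\lambda)$ to the time difference and $O(\nu\lambda)$ to $\xi$. Thus
\begin{equation}
\kappa_n=X+\xi_n\partial_bT^-+O(\lambda).\label{A}
\end{equation}
Eliminating $X$ and using Eq.~(\ref{c}), we also obtain
\begin{equation}
\xi_{n+1}=\big[1-\nu\lambda^2(c+o(1))\big]\xi_n+\nu[\Delta_0\kappa_n+O(\lambda)].\label{B}
\end{equation}
Since $c$ has a positive minimum, there is a constant $C_0$, independent of $\lambda$, such that the bound $|\xi|\le C_0/\lambda$ is preserved whenever $\kappa_n=0$. Under this bound, $\kappa_n=X+O(\lambda)$.

It remains to evaluate the kick at the upper fold. For $\tilde\phi=0$ one sample lies at $y_0=1/2$. For $\phi=1/2$ the samples are $y_0=1-\zeta$ and $y_1=\zeta$, where $f(1-\zeta)=\zeta$. As $f(1-\zeta)=g(O(\log L)-a_\downarrow\zeta)$, we have $\zeta=o(1)$.

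Only $y\Delta(f(y))$ contributes to $S_a$. Since $y_{-1}(0)>1-\zeta$ and $\Delta(1/2)=-\lambda/4$, the term $n=-1$ of Eq.~(\ref{kick}) is $-\lambda/4+O(1+\lambda\zeta)$. All other terms involve only points with $f(y)\ge1-\zeta$ or $f(y)\le\zeta$. On these two intervals the total variation is $O(1+\lambda\zeta)$. Hence $S_a(0,\frac12)=-\frac\lambda4[1+o(1)]$, and
\begin{equation}
\kappa_n=\tfrac14\lambda\log\lambda\,[1+o(1)]\ >\ K+3\label{shear}
\end{equation}
for $\tilde\phi_n=0$, $\phi_n=1/2$ and $|\xi_n|\le C_0/\lambda$. The kick and the speed of recovery are both proportional to $\ve$. This is why the delay survives arbitrarily slow adaption.

We conclude by stretching paths, as for topological horseshoes~\cite{ky}. Call a closed segment of initial conditions {\it full at stage $n$} if three conditions hold:

(a) $m_1,\dots,m_n$ are constant on it;

(b) $\phi_n\le1/2$ on it, with the values $0$ and $1/2$ at its two ends;

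(c) $|\xi_n|\le C_0/\lambda$ for all pairs of its points.

By Eq.~(\ref{shear}), the range of $m_{n+1}+\phi_{n+1}$ on such a segment contains $[m,m+\frac12]$ for $K$ consecutive integers $m$. By continuity, each of these intervals is the image of a subsegment, with ends going to ends. All pairs in this subsegment have $\kappa_n=0$, so Eq.~(\ref{B}) makes it full at stage $n+1$.

For the start, take the segment of part (ii), on which $|\pi_a|\le\lambda^2$ and $\pi_b=0$. Then $\nabla I^-\!\cdot\pi=O(\nu\lambda^2)$. The estimates for the upward jump and the spike give $\xi_1=O(\nu\lambda^2)$, which satisfies (c) for small $\nu$. By Eq.~(\ref{lowa}), $m_1$ differs between the two ends by at least $\lambda^2[1-o(1)]$. The segment thus contains one that is full at stage 1. At each stage we select the subsegment with the residue $r_n$. The nested segments have a common point, which proves (ii).

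Finally, pick one point in each of the $K^n$ segments constructed at stage $n+1$. For two of them, let $m_j<\tilde m_j<m_j+K$ be the first spike ends that differ. At time $m_j+1$ the first orbit has $y<1/4$, because $\phi_j\le1/2$ and $\zeta=o(1)$, while the second has $\tilde y\ge1/2$. We thus have $K^n$ orbits that are $\frac14$-separated within $\frac32(n+1)\lambda^2/\ve$ steps. As $K\ge\lambda$, part (iii) follows.

{\it Hopfield networks.}--
Let all rows of $w_{ij}$ have the same sum $w>0$. The states in which all neurons share the same $(y,a,b)$ then form an invariant subspace, on which Eq.~(\ref{model}) reduces exactly to Eq.~(\ref{one}). Equal rates $\epsilon_a=\epsilon_b=\epsilon$ correspond to $\nu=1/w^2$, and we obtain the following.

{\bf Corollary.} {\it For every sufficiently small target rate $\mu$ there is a $w_0$ with this property. Every network, of any size, whose rows sum to a common value $w\ge w_0$ has, for all sufficiently small $\epsilon>0$, a compact forward invariant set with topological entropy
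\begin{equation}
h\ \ge\ \tfrac23\,\epsilon\,w^2\lambda^{-2}\log\lambda .
\end{equation}}

By the variational principle and Ruelle's inequality~\cite{ruelle}, this set carries an invariant measure with a positive Lyapunov exponent.

The corollary applies to the weights $\pm1/\sqrt{N-1}$ of Ref.~\cite{mg10} when every neuron receives the same fraction $\alpha>1/2$ of excitatory links and $N$ is large, since then $w=(2\alpha-1)\sqrt{N-1}$. It also applies to symmetric weights, for instance to strong Hebbian couplings built from equally large binary patterns in which all neurons take part equally often. For symmetric weights and any frozen $a_i>0$ and $b_i$, the only attractors are fixpoints and cycles of period two~\cite{mw}. In these networks the chaos is due to the adaption alone.

{\it Conclusions.}--
Polyhomeostatic chaos requires neither many neurons, nor disorder, nor asymmetric couplings. A single neuron starting at subcritical gain organizes itself into intermittent spiking, and an $O(\ve)$ change of its initial gain selects any sequence over $K\sim\frac15\mu^{-1}\log(1/\mu)$ symbols.

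The chaos established here is topological. We have not shown that it governs a set of initial conditions of positive measure, nor that the synchronous subspace is attracting for $N>1$. The mechanism uses the discrete time of the model, and we have not computed the thresholds $\nu_0$, $\ve_0$, or the largest admissible $\mu$. For the balanced random networks simulated in Ref.~\cite{mg10}, only the bound (\ref{var}) is proved here.

\end{document}
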